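\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\hyp}{\text{-}}
\newcommand{\ca}{\Pi^1_1}
\newcommand{\os}{\omega^2\hyp\Pi^1_1}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{frontmatter}
\title{The Exact Strength of Borel Refinements to the Difference Hierarchy of Co-analytic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Le Sueur derived the determinacy of the classes $\os+\Gamma$, for $\Gamma$ ranging from $\Sigma^0_1$ to $\Delta^1_1$, from a scale of hypotheses rising to an iterable model of $\ZFC$ with a measurable cardinal.
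We show that each of these determinacy statements is equivalent to the existence of a single clever mouse.
More generally, $\Det(\alpha\hyp\ca)$ implies $\Det(\alpha\hyp\ca+\Delta^1_1)$ for every computable ordinal $\alpha$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Our goal is the following theorem of $\ZFC$, whose notation is explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every computable ordinal $\alpha$,
\[ \Det(\alpha\hyp\ca)\iff\Det(\alpha\hyp\ca+\Delta^1_1). \]
The same holds relative to any real, and hence for the boldface classes and all countable $\alpha$.
\item For every pointclass $\Gamma$ with $\varnothing\in\Gamma\subseteq\Delta^1_1$,
\[ \Det(\os+\Gamma)\iff\text{there is a clever mouse.} \]
\end{enumerate}
\end{thm}

Determinacy in this region was first obtained by Martin \cite{Martin70}, who derived $\Det(\mathbf\Pi^1_1)$ from a measurable cardinal.
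His later work (see \cite{MartinUP,DuBose90}) and Harrington's converse \cite{Harrington78} show that the first $\omega^2$ levels of the difference hierarchy have the same strength.

\begin{thm*}[Martin, Harrington]
For $0<\alpha<\omega^2$, $\Det(\alpha\hyp\ca)$ holds if and only if $0^\sharp$ exists.
\end{thm*}

Martin showed that the strength is likewise constant strictly between any two consecutive multiples of $\omega^2$, and that $\Det((\omega^2+1)\hyp\ca)$ is equivalent to the existence of $0^\dagger$; see \cite{MartinUP}.
The case $\alpha=0$ of Theorem~\ref{thm:main} is Borel determinacy.
So the new cases are the nonzero multiples of $\omega^2$.
At the first of these, Martin \cite{Martin90} proved $\Det(\Delta((\omega^2+1)\hyp\mathbf\Pi^1_1))$ from a measurable cardinal, and Welch \cite{Welch96} found the exact strength of the level itself.

\begin{thm*}[Welch]
$\Det(\os)$ is equivalent to the existence of a clever mouse.
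\end{thm*}

Le Sueur \cite{LeSueur18} then studied the classes $\os+\Gamma$, in which one further set from $\Gamma$ is allowed, and obtained these upper bounds.

\begin{thm*}[Le Sueur]
In each row of the table, $\Det(\os+\Gamma)$ follows from the existence of a non-trivial mouse, with measurable cardinal $\kappa$, that satisfies $T$.
\[
\begin{array}{lll}
 & \Gamma & T\\ \hline
1. & \Sigma^0_1 & \text{cleverness}+\text{``there is a clever mouse''}\\
2. & \Sigma^0_2 & \KP+\Sigma_1\hyp\Sep\\
3. & \Sigma^0_3 & \Sigma_2\hyp\KP+\Sigma_2\hyp\Sep\\
4. & n\hyp\Pi^0_3 & \Sigma_{n+1}\hyp\KP+\Sigma_{n+1}\hyp\Sep\\
5. & \Sigma^0_{1+\alpha+3}\ (\alpha\text{ computable}) & \ZFC^-+\text{``$\mathcal P^\alpha(\kappa)$ exists''}\\
6. & \Delta^1_1 & \ZFC
\end{array}
\]
\end{thm*}

He asked whether these hypotheses are minimal, and expected the last two to be nearly so.
Theorem~\ref{thm:main} gives the optimal hypothesis in every row, and it is the same in all six.
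In particular, no power set of $\kappa$ is needed.
Part 2 of the theorem is immediate from part 1 and Welch's theorem, since $\os\subseteq\os+\Gamma\subseteq\os+\Delta^1_1$.
This is our only use of mice, and we refer to \cite{Welch96} for the definition of cleverness.

We obtain the new cases of part 1 from a stronger statement, in which the last set need only be $\Delta^1_1$ relative to boundedly many of the earlier ones.

\begin{thm}\label{thm:relative}
Let $\lambda$ be a computable nonzero multiple of $\omega^2$, and assume $\Det(\lambda\hyp\ca)$.
Let $\vec A=\langle A_\beta\mid\beta<\lambda\rangle$ be uniformly $\ca$ and let $B\subseteq\omega^\omega$.
Suppose that for some $\gamma<\lambda$ both
\[ \Big(\bigcap_{\beta<\gamma}A_\beta\Big)\cap B\qquad\text{and}\qquad\Big(\bigcap_{\beta<\gamma}A_\beta\Big)\setminus B \]
are $\ca$.
Then the game $G(\vec A,B)$ of Definition~\ref{dfn:game} is determined.
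\end{thm}

In \cite{LeSueur18} one first adds auxiliary ordinal moves and then solves a Borel game on the resulting large tree, which calls for power sets of that tree.
We unravel $B$ while the tree is still small, and add the large ordinal moves afterwards.
The difficulty is that $\Det(\lambda\hyp\ca)$ only gives us control of an admissible set $\A$.
The unravelling is computed in $\A$, and the winning strategy need not belong to $\A$.
We show that each restriction of the strategy to finitely many moves does belong to $\A$, and that this is enough to carry it back through the unravelling.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:ind} obtains $\A$ and indiscernibles for it directly from determinacy.
Section~\ref{sec:int} uses the indiscernibles to remove ordinal moves from a strategy; from Section~\ref{sec:ind} it needs only Definition~\ref{dfn:ind} and the statement of Theorem~\ref{thm:model}.
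Section~\ref{sec:det} contains the unravelling and the proofs of Theorems~\ref{thm:relative} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For us $\KP$ includes Infinity, $\ZFC^-$ includes Collection, and $\Sigma_1$ definitions may use parameters.
We use Shoenfield absoluteness and the following standard facts.
The first three are in \cite{Barwise}, the fourth is in \cite{Moschovakis}, and the last is the relativised form of Sacks's theorem \cite{Sacks76}.

\begin{enumerate}
\item[(F1)] The wellfounded part of an $\omega$-model of $\KP$ is admissible.
\item[(F2)] For a sequence of ordinals $\vec c$ there is a least admissible set $\A[\vec c]$ with $\vec c$ as an element. It equals $L_\theta(a)$, where $\theta$ is its height and $a$ is the transitive closure of $\{\vec c\}$. Each of its $\Sigma_1$ subclasses has a one-to-one $\Sigma_1$ enumeration by an ordinal $\leq\theta$. In particular, every set can be wellordered in $\A[\vec c]$.
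\item[(F3)] A positive $\Sigma_1$ induction over an admissible set closes by the height of that set, and the function giving the stage at which an element enters is $\Sigma_1$.
\item[(F4)] The order types in a $\Sigma^1_1(w)$ set of wellorders are bounded below $\omega_1^w$.
\item[(F5)] If $\tau$ is a real, each countable $\tau$-admissible ordinal above $\omega$ is $\omega_1^{\tau\oplus w}$ for some real $w$.
\end{enumerate}

\subsection{The Difference Hierarchy and Its Games}

A sequence $\langle A_\beta\mid\beta<\alpha\rangle$ of subsets of $\omega^\omega$ is \emph{uniformly $\ca$} if the relation $x\in A_\beta$ is $\ca$ when $\alpha$ is presented by a computable wellorder.
Put $A_\alpha=\varnothing$, and consider the set of $x$ for which the least $\beta$ with $x\notin A_\beta$ is odd.
The sets arising in this way form the class $\alpha\hyp\ca$.
For $\Gamma\subseteq\ca$, the class $\alpha\hyp\ca+\Gamma$ consists of the $(\alpha+1)\hyp\ca$ sets given by a sequence with $A_\alpha\in\Gamma$.

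\begin{dfn}\label{dfn:game}
Even ordinals \emph{belong} to player I and odd ordinals to player II.
Let $\lambda$ be zero or a limit ordinal, $\vec A=\langle A_\beta\mid\beta<\lambda\rangle$ and $B\subseteq\omega^\omega$.
In $G(\vec A,B)$ the players alternate to produce $x\in\omega^\omega$.
If $x\notin A_\beta$ for some $\beta$, the player to whom the least such $\beta$ belongs loses.
Otherwise I wins if and only if $x\in B$.
\end{dfn}

Thus the $\lambda\hyp\ca+\Gamma$ games are the games $G(\vec A,B)$ with $\vec A$ uniformly $\ca$ and $B\in\Gamma$, and the $\lambda\hyp\ca$ games are those with $B=\varnothing$.
We call the interval $[\omega i,\omega(i+1))$ \emph{block $i$}.
Until Section~\ref{sub:rest} we fix a computable limit ordinal $\delta$, with a computable presentation on $\omega$, and put $\lambda=\omega\delta$.

\subsection{Game Trees and Amenable Strategies}

A \emph{game tree} is a nonempty set $T$ of finite sequences, closed under initial segments, in which each terminal position is labelled as \emph{lost} by one of the players.
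Player I moves at positions of even length.
We write $T\res m$ for the set of positions of length at most $m$, and $[T]$ for the set of infinite branches.
\emph{Branches are always taken in $V$.}

A \emph{projection} is a map between trees that preserves length and inclusion; it also acts on branches.
A game tree \emph{over} $S$ is a game tree equipped with a projection to $S$.
To say that such a tree lies in a model means that its labels and projection do too.
For a tree over $\omega^{<\omega}$ we write $\bar p$ and $\bar x$ for the projections of a position $p$ and a branch $x$.

\begin{dfn}
Let $m\leq\omega$.
An \emph{$m$-strategy} for a player $P$ in $T$ is a nonempty subtree $\sigma$ of $T\res m$ such that:
\begin{enumerate}
\item $\sigma$ contains no terminal position of $T$ that is lost by $P$;
\item if $p\in\sigma$ is not terminal in $T$ and $|p|<m$, then $\sigma$ contains exactly one immediate successor of $p$ if $P$ is to move, and all of them otherwise.
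\end{enumerate}
We regard $m$ and $P$ as part of the data.
A \emph{strategy} is an $\omega$-strategy.
It is \emph{amenable} to a model $\A$ if $\sigma\res m\in\A$ for all finite $m$.
\end{dfn}

\section{Obtaining Indiscernibles from Determinacy}\label{sec:ind}

\subsection{Introduction}

Given $\vec c=\langle c_i\mid i<\delta\rangle$, write $c_{<i}=\sup_{k<i}c_k$.
A \emph{bounded relation} is a set of $n$-tuples from $c_i$, for some $n<\omega$ and $i<\delta$.

\begin{dfn}\label{dfn:ind}
A \emph{system of indiscernibles} for a family $\mathcal R$ of bounded relations is a sequence of unbounded sets $H_i\subseteq c_i\setminus c_{<i}$, for $i<\delta$, with the following property.
Let $\vec\xi,\vec\xi'$ be increasing tuples from $\bigcup_iH_i$ whose corresponding entries lie in the same $H_i$.
Let $\vec\eta$ be any tuple of ordinals below all entries of $\vec\xi$ and $\vec\xi'$.
Then $R(\vec\eta,\vec\xi)\leftrightarrow R(\vec\eta,\vec\xi')$ for every $R\in\mathcal R$ of the appropriate arity.
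\end{dfn}

This section is devoted to the next theorem.

\begin{thm}\label{thm:model}
Assume $\Det(\lambda\hyp\ca)$.
There is a sequence $\vec c=\langle c_i\mid i<\delta\rangle$ of ordinals of uncountable cofinality, with $c_{<i}<c_i$, such that $\A=\A[\vec c]$ has these properties.
\begin{enumerate}
\item If $y\in\A$ has cardinality less than $\sup\vec c$ in $\A$, then every $\Sigma_1^\A$ subset of $y$ belongs to $\A$.
\item Each $M_i=V_{c_i}\cap\A$ belongs to $\A$, and its elements have cardinality less than $c_i$ in $\A$. With any wellorder of it from $\A$ as a predicate, $M_i$ satisfies $\ZFC$.
\item Every countable family of bounded relations, each of which belongs to $\A$, has a system of indiscernibles.
\end{enumerate}
\end{thm}

The models $\A[\vec c]$ come from Welch \cite{Welch96}, and the theorem takes the place of the mouse that he constructs.
Our proof follows the outline of Harrington's theorem \cite{Harrington78}, including its last step, which is due to Silver.
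In place of Steel forcing we use Baire category and Karp's back-and-forth analysis of the ordinals \cite{Karp65}.
For another proof of Harrington's theorem by category, see Sami \cite{Sami99}.

\subsection{A Boundedness Game}\label{sub:game}

We need the determinacy of just one game, of the kind introduced by Solovay.
Player I plays the characteristic function of a sequence $u=\langle u_\nu\mid\nu<\lambda\rangle$ of binary relations on $\omega$.
Player II plays a structure $\N=(\omega,\varepsilon)$ with distinguished elements $d$ and $d_\nu$, for $\nu<\lambda$.
Her play is \emph{correct} if:
\begin{itemize}
\item $\N$ is an $\omega$-model of $\KP$ in which each $d_\nu$ is an ordinal and $d$ is an $\omega$-sequence of ordinals;
\item whenever $n$ is the notation for $i<\delta$, the ordinal $d(n)$ is the least upper bound in $\N$ of the $d_\nu$ with $\nu$ in block $i$.
\end{itemize}
Correctness is a $\Delta^1_1$ condition.
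We identify the wellfounded part of $\N$ with its transitive collapse.

Let $C_{2\nu}$ be the set of plays in which $u_\nu$ wellorders $\omega$, and write $|u_\nu|$ for the order type.
Let $C_{2\nu+1}$ be the set of plays in which II's play is correct, $d_\nu$ is wellfounded, and $d_\nu+1$ does not embed into $u_\nu$.
When $u_\nu$ is a wellorder, the last clause says $|u_\nu|\leq d_\nu$.
The sequence $\vec C$ is uniformly $\ca$ and has length $2\cdot\lambda=\lambda$.

\begin{lem}\label{lem:noI}
Player I has no winning strategy in $G(\vec C,\varnothing)$.
\end{lem}
\begin{proof}
Suppose $\sigma$ is one.
We choose increasing countable ordinals $e_\nu$, for $\nu<\lambda$.
Let $W_\nu$ be the analytic set of correct plays of II with $d_{\nu'}=e_{\nu'}$ for all $\nu'<\nu$.
We arrange that against any play in $W_\nu$ the strategy $\sigma$ makes $u_\nu$ a wellorder of type at most $e_\nu$.

Suppose this has been done below $\nu$.
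A play of $\sigma$ against a member of $W_\nu$ lies in $C_\beta$ for all $\beta<2\nu$.
As $\sigma$ is winning, it lies in $C_{2\nu}$.
So (F4) provides $e_\nu$.

Now let II play a countable admissible set containing the sequence of the suprema of the $e_\nu$ over the blocks, with $d$ listing these suprema and $d_\nu=e_\nu$.
The resulting play lies in every $C_\beta$, so she defeats $\sigma$.
\end{proof}

By $\Det(\lambda\hyp\ca)$, fix a winning strategy $\tau$ for II.
That $\tau$ is winning is a $\Pi^1_2(\tau)$ statement, so it remains true in generic extensions.

\begin{lem}\label{lem:bound}
Suppose that $u_{\nu'}$ is a wellorder of type at most $\eta$ for all $\nu'\leq\nu$, and that $\xi>\eta$ is countable and $\tau$-admissible.
Then the reply of $\tau$ to $u$ is correct, $d_\nu$ is wellfounded, and $|u_\nu|\leq d_\nu<\xi$.
\end{lem}
\begin{proof}
Since $\tau$ is winning, the play lies in $C_\beta$ for all $\beta\leq2\nu+1$.
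It remains to bound $d_\nu$.
By (F5), take $w$ with $\omega_1^{\tau\oplus w}=\xi$.
The set of all $u$ satisfying the hypothesis for $\nu$ and $\eta$ is $\Sigma^1_1(\tau\oplus w)$, and hence so is the set of wellorders $d_\nu$ given in reply.
Apply (F4).
\end{proof}

\subsection{The Forcing}

Let $\vec\gamma=\langle\gamma_\nu\mid\nu<\lambda\rangle$ be a sequence of countably infinite ordinals.
Let $\mathcal X_{\vec\gamma}$ be the Polish space of sequences $g$ of bijections $g_\nu:\omega\to\gamma_\nu$.
Pulling back the orders gives a play $u(g)$ for I, which depends continuously on $g$.
A \emph{condition} for $\vec\gamma$ is a sequence $p$ of finite partial injections $p_\nu$ from $\omega$ to $\gamma_\nu$, all but finitely many of them empty.
For a Borel set $Y$ of plays of I, write $p\Vdash Y$ if $u(g)\in Y$ for comeagre many $g$ extending $p$.
Then:
\begin{itemize}
\item if $Y$ is closed, $p\Vdash Y$ if and only if there is no $q\supseteq p$ whose induced finite orders determine an initial segment of $u$ outside the tree of $Y$;
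\item if $Y$ is the complement of $\bigcup_nY_n$, then $p\Vdash Y$ if and only if no $q\supseteq p$ forces any $Y_n$.
\end{itemize}
These clauses define $\Vdash$ by recursion on Borel codes.
So $\Vdash$ is absolute for transitive models of $\ZFC^-$ containing $\vec\gamma$.

For ordinals $a,b$, write $a\equiv_\rho b$ if either $a=b$, or both are at least $\omega^\rho$ and they have the same remainder on division by $\omega^\rho$.
This implies $a\equiv_{\rho'}b$ for $\rho'<\rho$.
The \emph{marked points} of $p$ at $\nu$ are $0$, $\gamma_\nu$ and the values of $p_\nu$.
A \emph{gap} is an interval $[\xi,\xi')$ between consecutive marked points.

Let $p,p'$ be conditions for $\vec\gamma,\vec\gamma'$.
Write $p\sim_\rho p'$ if, for each $\nu$, we have $\dom p_\nu=\dom p'_\nu$ and there is an increasing bijection between the marked points which sends each $p_\nu(m)$ to $p'_\nu(m)$ and preserves the order types of gaps up to $\equiv_\rho$.

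\begin{lem}\label{lem:retag}
Suppose $1\leq\rho<\omega_1$ and $p\sim_\rho p'$.
\begin{enumerate}
\item If $\rho'<\rho$ and $q\supseteq p$, there is $q'\supseteq p'$ with $q\sim_{\rho'}q'$.
\item The conditions $p$ and $p'$ force the same $\mathbf\Pi^0_\rho$ sets.
\end{enumerate}
\end{lem}
\begin{proof}
For 1, treat each pair of corresponding gaps separately, identifying them with their order types $a,b$.
If $a=b$, copy the new points.
Otherwise $a=\omega^\rho a_1+r$ and $b=\omega^\rho b_1+r$ with $a_1,b_1\geq1$.
Send a point $\omega^\rho a_1+t$ to $\omega^\rho b_1+t$.
Write the other points in the form $\omega^{\rho'}s_l+t$, where $t<\omega^{\rho'}$ and $0=s_0<\dots<s_n$, and send such a point to $\omega^{\rho'}l+t$.
Corresponding new gaps have $\equiv_{\rho'}$-equivalent types.

Part 2 follows from part 1 by induction on $\rho$, using the two clauses for $\Vdash$.
For $\rho=1$, note that conditions related by $\sim_0$ induce the same finite orders.
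\end{proof}

Call $\vec c$ \emph{suitable} if each $c_i$ is a limit of $\tau$-admissible ordinals and $c_{<i}<c_i$.

\begin{lem}\label{lem:capture}
Let $\vec c$ be suitable and $i<\delta$.
Let $N$ be a transitive model of $\ZFC^-$, of height less than $c_{i+1}$, with $\tau,\vec c\res(i+1)\in N$.
Then every $X\subseteq c_i$ in $\A[\vec c]$ belongs to $N$.
\end{lem}
\begin{proof}
Pass to a generic extension in which $N$ and $\A[\vec c]$ are countable.
A set of ordinals lying in two mutually generic extensions of $N$ lies in $N$.
So, replacing $N$ by a $\operatorname{Col}(\omega,c_i)$-extension, we may assume that $c_i$ is countable in $N$.

Choose $\vec\gamma$ so that on each block $k$ it is an increasing sequence of infinite ordinals cofinal in $c_k$.
Make the choice for the blocks $k\leq i$ inside $N$.
On the later blocks use admissible ordinals above the height of $N$.

Let $g\in\mathcal X_{\vec\gamma}$, and consider the reply of $\tau$ to $u(g)$.
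By Lemma~\ref{lem:bound} and suitability, it is correct and $\gamma_\nu\leq d_\nu<c_k$ for $\nu$ in block $k$.
So $d$ lists $\vec c$.
By (F1) the wellfounded part of $\N$ includes $\A[\vec c]$, and hence some $n<\omega$ represents $X$ in $\N$.

For $n<\omega$ and $\xi<c_i$, let $Y_{n,\xi}$ be the set of $u$ such that, in the reply of $\tau$ to $u$, there is $m\mathrel\varepsilon n$ whose $\varepsilon$-predecessors are ordered by $\varepsilon$ in type $\xi$.
These sets are Borel, and $N$ contains a sequence of codes for them.
Fix $\rho\geq 1$ in $N$ such that they are all $\mathbf\Pi^0_\rho$.
We have shown that $\mathcal X_{\vec\gamma}$ is the union over $n$ of the Borel sets
\[ \{g\mid\forall\xi<c_i\,(\xi\in X\leftrightarrow u(g)\in Y_{n,\xi})\}. \]
One of them is comeagre in the neighbourhood given by some condition $p$.
For this $n$ and $p$,
\[ X=\{\xi<c_i\mid p\Vdash Y_{n,\xi}\}. \]

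Let $\vec\gamma'$ agree with $\vec\gamma$ on the blocks $k\leq i$ and take the value $\omega^{\rho+1}$ elsewhere.
Then $\vec\gamma'\in N$.
The ordinals we have replaced are nonzero multiples of $\omega^{\rho+1}$, so the two empty conditions are related by $\sim_{\rho+1}$.
By Lemma~\ref{lem:retag} there is a condition $p'\sim_\rho p$ for $\vec\gamma'$, and $X=\{\xi<c_i\mid p'\Vdash Y_{n,\xi}\}$.
This definition is absolute to $N$, so $X\in N$.
\end{proof}

\subsection{The Measures}\label{sub:measures}

We now choose $\vec c$ by recursion.
Given $\vec c\res i$, put $\eta_i=\aleph_0+|c_{<i}|$ and $\mu_i=2^{\eta_i}$.
Take $Z_i\prec H(\mu_i^{++})$ of cardinality $\mu_i$, closed under $\eta_i$-sequences, with $\mu_i+1\subseteq Z_i$.
Put $c_i=Z_i\cap\mu_i^+$.
Let $\pi_i:N_i\to Z_i$ be the inverse of the transitive collapse.
Its critical point is $c_i$, and we put
\[ U_i=\{X\in\mathcal P(c_i)\cap N_i\mid c_i\in\pi_i(X)\}. \]

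By the closure of $Z_i$, it contains every set of hereditary cardinality at most $\eta_i$, the cofinality of $c_i$ exceeds $\eta_i$, and $U_i$ is closed under countable intersections.
All members of $U_i$ are unbounded in $c_i$.
By elementarity, $\vec c$ is suitable.
Moreover $\tau,\vec c\res(i+1)\in N_i$, and the height of $N_i$ is less than $\mu_i^+\leq\mu_{i+1}<c_{i+1}$.

Let $\A=\A[\vec c]$.
By Lemma~\ref{lem:capture} and G\"odel pairing, every relation on $c_i$ that belongs to $\A$ belongs to $N_i$.
So $U_i$ measures all subsets of $c_i$ in $\A$, and each regressive function on $c_i$ in $\A$ is constant on a set in $U_i$.

Form the ultrapower of $\A$ by $U_i$, using functions in $\A$.
It is wellfounded by countable completeness, so we obtain $j_i:\A\to\A'$ with $\A'$ transitive.
\L o\'s's theorem holds for $\Sigma_0$ formulas by (F2).
The map $j_i$ is cofinal, and therefore $\Sigma_1$-elementary.
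Its critical point is $c_i$, and $X\in U_i\leftrightarrow c_i\in j_i(X)$ for $X\subseteq c_i$ in $\A$.

\begin{lem}\label{lem:self}
$\A'=\A$.
\end{lem}
\begin{proof}
We first show that $j_i(c_k)=c_k$ for $k>i$.
Since $\operatorname{cf}(c_k)>|c_i|$, it suffices to show that $j_i(\xi)<c_k$ for $\xi<c_k$.
For arbitrary functions $f,f':c_i\to\xi$, put $f\lhd f'$ if $f<f'$ pointwise on a set in $U_i$.
This is a wellfounded relation on a set of size at most $\mu_k^{\eta_k}=\mu_k$, so its rank is less than $\mu_k^+$.
The rank is definable from $\xi,U_i\in Z_k$, so it is less than $c_k$.
It is also an upper bound for $j_i(\xi)$.

Thus $j_i(\vec c)$ differs from $\vec c$ only at $i$, and $j_i(c_i)<c_{i+1}$.
An admissible set therefore contains one of these sequences if and only if it contains the other.
With $a,\theta$ as in (F2), we get $\A=\A[j_i(\vec c)]=L_\theta(j_i(a))$.

If a $\Delta_1^{\KP}$ property holds of elements of $\A$, then it holds in $V$ of their images under $j_i$, because its $\Sigma_1$ form holds in $\A'$.
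So $j_i(L_\xi(a))=L_{j_i(\xi)}(j_i(a))$, and $\A'=L_{\theta'}(j_i(a))$ for some $\theta'\geq\theta$.
If $\theta'>\theta$, then $\A\in j_i(y)$ for some $y\in\A$.
But no element of $y$ is an admissible set containing $\vec c$.
Hence no element of $j_i(y)$ is an admissible set containing $j_i(\vec c)$, a contradiction.
\end{proof}

The rest is the usual argument for weakly amenable measures, as in Kunen \cite{Kunen70}.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\eta<c_i$.
There is no injection $f:c_i\to\mathcal P(\eta)$ in $\A$.
Indeed, $X=j_i(f)(c_i)$ would be a subset of $\eta$ lying in $\A$ by Lemma~\ref{lem:self}.
Then $j_i(X)=X$, and $f$ would take the value $X$ on a set in $U_i$.
By (F2) and $\Sigma_1$-Replacement, every $\Sigma_1^\A$ class of subsets of $\eta$ is therefore an element of $\A$, of cardinality less than $c_i$ there.
Ordinals below $\eta$ are subsets of $\eta$, so part 1 follows.

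In particular, $\mathcal P(\eta)\cap\A$ is a set of size less than $c_i$ in $\A$.
The same argument at $i+1$ gives $\mathcal P(c_i)\cap\A\in\A$.
With this parameter, the power set operation of $\A$ is $\Sigma_1$ on sets of size at most $c_i$.
Also $c_i$ is regular in $\A$, being the critical point of $j_i$.
By $\Sigma_1$ recursion, the sets $V_\xi\cap\A$ for $\xi\leq c_i$ belong to $\A$, and have size less than $c_i$ there when $\xi<c_i$.
The usual proof that $V_\kappa\vDash\ZFC$ for inaccessible $\kappa$ now gives part 2.

For part 3, let $R\in\A$ be a bounded relation of arity $n+1$, and let $i<\delta$.
Put
\[ R^i=\{\vec\eta\in(c_i)^n\mid(\vec\eta,c_i)\in j_i(R\cap(c_i)^{n+1})\}. \]
By Lemma~\ref{lem:self}, $R^i\in\A$.
Since $j_i(R^i)\cap(c_i)^n=R^i$, the set
\[ K_{R,i}=\{\xi<c_i\mid\forall\vec\eta\in\xi^n\,(R(\vec\eta,\xi)\leftrightarrow R^i(\vec\eta))\} \]
belongs to $U_i$.
Close the given family under the countably many operations $R\mapsto R^i$, and let $H_i=\bigcap_RK_{R,i}\setminus c_{<i}$.
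Then $H_i\in U_i$.
If $\vec\eta<\xi_1<\dots<\xi_r$ with $\xi_l\in H_{i_l}$, removing the last argument $r$ times gives
\[ R(\vec\eta,\xi_1,\dots,\xi_r)\leftrightarrow(\cdots(R^{i_r})\cdots)^{i_1}(\vec\eta). \]
The right side does not mention the $\xi_l$.
\end{proof}

\section{Strategies from Indiscernibility}\label{sec:int}

Fix $\vec c$, $\A$ and the $M_i$ as in Theorem~\ref{thm:model}.
From now on ``amenable'' means amenable to $\A$.
Fix also a uniformly $\ca$ sequence $\langle A_\beta\mid\beta<\lambda\rangle$.
We use Martin's auxiliary game and his method of integrating strategies \cite{Martin90,MartinUP}.
We need a version which applies to other trees, treats only some of the blocks, and preserves amenability.

The Kleene--Brouwer construction gives linear orders $<^\beta_s$ of $\{0,\dots,|s|\}$, computably in $s\in\omega^{<\omega}$ and $\beta<\lambda$.
They have greatest element $0$ and increase with $s$, and
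\[ x\in A_\beta\iff{<^\beta_x}=\bigcup_n{<^\beta_{x\res n}}\text{ is a wellorder.} \]
Fix in $\A$ a bijection $n\mapsto(\beta_n,m_n)$ from $\omega$ onto $\lambda\times\omega$ such that:
\begin{enumerate}
\item[(i)] $n$ and $\beta_n$ have the same parity;
\item[(ii)] $(\beta,m)$ is listed before $(\beta,m+1)$;
\item[(iii)] $(\beta,0)$ is listed before $(\beta+1,0)$.
\end{enumerate}
This is possible because each pair has only finitely many required predecessors.
Note that $m_n\leq n$.

\begin{dfn}
Let $T$ be a game tree over $\omega^{<\omega}$, and let $J=[\omega i_0,\omega i_1)$ with $i_0\leq i_1\leq\delta$.
In the game tree $T^J$ the players move as in $T$, and whenever $\beta_n\in J$, move $n$ is accompanied by an ordinal $h(n)$.
So a position is a pair $(p,h)$ with $p\in T$.
We require:
\begin{enumerate}
\item $h(n)<c_i$ when $\beta_n$ is in block $i$;
\item $h(n)<h(n')\leftrightarrow m_n<^\beta_{\bar p}m_{n'}$ when $\beta_n=\beta_{n'}=\beta$.
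\end{enumerate}
If $p$ is terminal in $T$, then $(p,h)$ has the same label.
Any other terminal position is lost by the player whose turn it is.
\end{dfn}

If $(x,h)\in[T^J]$, then $\bar x\in A_\beta$ for all $\beta\in J$.

\begin{thm}\label{thm:integrate}
Let $J$ be as above with $i_0<\delta$, and let $T\in M_{i_0}$ be a game tree over $\omega^{<\omega}$.
Let $\sigma^*$ be an amenable strategy for $P$ in $T^J$.
Then $P$ has an amenable strategy $\sigma$ in $T$ such that for all $x\in[\sigma]$:
\begin{enumerate}
\item if $\bar x\notin A_\beta$ for some $\beta\in J$, the least such $\beta$ belongs to the opponent of $P$;
\item otherwise $(x,h)\in[\sigma^*]$ for some $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $O$ be the set of $n$ such that $\beta_n$ lies in $J$ and belongs to the opponent.
Given $p\in T$ and an ordinal-valued function $e$ on $O\cap|p|$, there is at most one $h\supseteq e$ with $(p,h)\in\sigma^*$.
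Call it $h_{p,e}$.

Code the positions of $T$, within $\A$, by ordinals below some $\eta<c_{i_0}$.
For each length of $p$ and each $n$, consider the relations
\[ h_{p,e}\text{ exists},\qquad h_{p,e}(n)=\zeta,\qquad h_{p,e}(n)<\zeta. \]
Their arguments are $p$, the values of $e$, and an ordinal $\zeta<c_i$, where $i$ is the block of $\beta_n$.
They are bounded relations, and they belong to $\A$ because $\sigma^*$ is amenable.
Let $\langle H_i\rangle$ be a system of indiscernibles for these relations and all their variants with permuted arguments.
We may assume $\min H_{i_0}>\eta$.

Call $e$ an \emph{assignment} for $p$ if $e(n)\in H_i$ whenever $\beta_n$ is in block $i$, and
\begin{equation}\label{eq:order}
e(n)<e(n')\iff\beta_n<\beta_{n'}\ \text{ or }\ \big(\beta_n=\beta_{n'}\text{ and }m_n<^{\beta_n}_{\bar p}m_{n'}\big).
\end{equation}
Every position has an assignment, and assignments restrict to assignments for shorter positions.
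Any two assignments for $p$ are ordered alike and take corresponding values in the same $H_i$.
So $h_{p,e}$ exists either for all assignments $e$ or for none.
Let $\sigma$ be the set of $p$ for which it does.

\smallskip
\emph{The tree $\sigma$ is a strategy.}
It contains no terminal position lost by $P$, since $\sigma^*$ contains none.
Let $p\in\sigma$ be nonterminal.
Suppose $P$ is to move, and take an assignment $e$ for $p$.
Then $(p,h_{p,e})$ is not terminal, as it would be lost by $P$.
So it has exactly one successor in $\sigma^*$.
Since $e$ is an assignment for every immediate successor of $p$, exactly one of these is in $\sigma$.

Suppose instead that the opponent is to move.
Take any immediate successor $p'$ of $p$ and an assignment $e$ for $p'$.
The move given by $p'$ and $e$ is legal at $(p,h_{p,e\res|p|})$, so $p'\in\sigma$.

\smallskip
\emph{The strategy $\sigma$ is amenable.}
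Given $m$, there is a finite $F\subseteq\bigcup_iH_i$ such that each $p\in T\res m$ has an assignment with values in $F$.
So $\sigma\res m$ is obtained in $\A$ by $\Delta_1$-Separation, using $F$ and $\sigma^*\res m$ among the parameters.

\begin{claim*}
Let $p\in\sigma$ and $n<|p|$, and suppose $\beta=\beta_n\in J$ belongs to $P$.
If two assignments $e,e'$ for $p$ agree at all $n'$ with $\beta_{n'}<\beta$, then $h_{p,e}(n)=h_{p,e'}(n)$.
\end{claim*}

We first show that for any assignment $e$, with $h=h_{p,e}$,
\begin{equation}\label{eq:below}
h(n)<e(n')\quad\text{whenever }n'\in\dom e\text{ and }\beta_{n'}>\beta.
\end{equation}
Let $\beta$ be in block $i$.
If $\beta_{n'}$ is in a later block, then $h(n)<c_i\leq e(n')$.
So suppose $\beta_{n'}$ is in block $i$.
Let $n_0\leq n$ be the index of $(\beta,0)$.
Then $h(n)\leq h(n_0)$, and $h(n_0)$ is determined by $p\res(n_0+1)$ and $e\res n_0$.
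By (ii) and (iii), no index below $n_0$ concerns an ordinal of block $i$ above $\beta$.
So each value of $e\res n_0$ is either below $e(n')$ or at least $c_i$.
By indiscernibility, the truth value of $h(n_0)<\zeta$ is the same for all $\zeta\in H_i$ with $\zeta\geq e(n')$.
It is true for large $\zeta$, and hence for $\zeta=e(n')$.
This proves \eqref{eq:below}.

Now let $\zeta$ be the smaller of $h_{p,e}(n)$ and $h_{p,e'}(n)$.
Consider $\zeta$, the code of $p$, and the common values $e(n')$ with $\beta_{n'}<\beta$.
By \eqref{eq:order} and \eqref{eq:below}, these lie below all the remaining values of both $e$ and $e'$.
Indiscernibility gives $h_{p,e}(n)=\zeta\leftrightarrow h_{p,e'}(n)=\zeta$, which proves the claim.

\smallskip
Finally let $x\in[\sigma]$.
Let $\beta^*$ be the least $\beta\in J$ with $\bar x\notin A_\beta$, or $\omega i_1$ if there is none.
The right side of \eqref{eq:order}, with $\bar x$ for $\bar p$, wellorders $\{n\in O\mid\beta_n<\beta^*\}$.
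Each $H_i$ is uncountable, so there is a function $e$ on this set which satisfies \eqref{eq:order} and takes values in the appropriate $H_i$.
For each $m$, extend $e\res m$ to an assignment $e_m$ for $x\res m$.
This is possible because the finitely many missing values are to lie above the given ones.

By the claim, if $\beta_n\in J$ belongs to $P$ and $\beta_n\leq\beta^*$, then $h_{x\res m,e_m}(n)$ has the same value $h(n)$ for all $m>n$.
If $\beta^*\in J$ belonged to $P$, then $m_n\mapsto h(n)$, for $\beta_n=\beta^*$, would embed $<^{\beta^*}_{\bar x}$ into the ordinals.
That is impossible, so 1 holds.
If $\beta^*=\omega i_1$, then $(x,h\cup e)\in[\sigma^*]$, so 2 holds.
\end{proof}

\section{The Determinacy Proofs}\label{sec:det}

\subsection{Games Decided at a Finite Level}

The next lemma is our source of amenable strategies.
The tree may have size $\sup\vec c$, so the strategy need not itself lie in $\A$.

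\begin{lem}\label{lem:clopen}
Let $T\in\A$ be a game tree each of whose levels has cardinality less than $\sup\vec c$ in $\A$.
Let $D\in\A$ be a set of positions of length $l$.
Then either I has an amenable strategy all of whose branches pass through $D$, or II has an amenable strategy none of whose branches does.
\end{lem}
\begin{proof}
At a position of length at least $l$, call I the \emph{defender} if the position extends a member of $D$, and otherwise call II the defender.
The other player is the \emph{attacker}.
We rank such positions inductively.
A terminal position lost by the defender has rank $0$.
A nonterminal position has rank at most $\xi$ if the attacker is to move and some immediate successor has rank less than $\xi$, or if the defender is to move and all of them do.

By (F3), the rank function is $\Sigma_1^\A$.
By part 1 of Theorem~\ref{thm:model}, the set of ranked positions in $T\res m$ belongs to $\A$ for each $m$.
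By $\Sigma_1$-Replacement, so does the rank function on this set.

Award ranked positions to the attacker, and unranked positions of length at least $l$ to the defender.
Award the shorter positions by backward induction, respecting the labels.
Let $P$ be the player awarded the empty position, and fix a wellorder of $T$ in $\A$.
Let $P$ always move to the least successor that is awarded to $P$ and, if the current position is ranked, has smaller rank.
This is an amenable strategy.
Along any of its branches $P$ is the defender, since otherwise the ranks would decrease forever.
\end{proof}

\subsection{Unravelling for Amenable Strategies}

Fix $M=M_i$, together with a wellorder of it from $\A$.
For trees in $M$, amenability to $\A$ and to $M$ are the same.
The construction below is Martin's unravelling \cite{Martin85}, with his extension to quasi-Borel sets \cite{Martin90}.
We cannot simply apply his theorem inside $M$, because neither our strategies nor our branches need lie in $M$.
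So we go through the proof.

\begin{dfn}
A \emph{$k$-covering} of a game tree $T\in M$ is a triple $(\tilde T,\pi,\phi)\in M$ such that:
\begin{enumerate}
\item $\tilde T$ is a game tree and $\pi:\tilde T\to T$ is a projection;
\item for finite $m$, the map $\phi$ sends each $m$-strategy in $\tilde T$ that belongs to $M$ to an $m$-strategy for the same player in $T$, and $\phi$ commutes with restriction;
\item $\tilde T$ and $T$ have the same positions, terminal positions and labels up to length $k$, and $\pi$ and $\phi$ are the identity there;
\item if $\tilde\sigma$ is an amenable strategy in $\tilde T$, then every branch of the amenable strategy $\phi(\tilde\sigma)=\bigcup_m\phi(\tilde\sigma\res m)$ is the projection of a branch of $\tilde\sigma$.
\end{enumerate}
\end{dfn}

Clause 4 is a statement about $V$.
A composition of $k$-coverings is a $k$-covering, and a $k'$-covering is a $k$-covering when $k\leq k'$.
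We say that a $k$-covering \emph{unravels} $Y\subseteq[T]$ \emph{by} $D$ if $D\in M$ and
\[ \pi(\tilde x)\in Y\iff\tilde x\res(k+2)\in D\qquad\text{for all }\tilde x\in[\tilde T]. \]

\begin{lem}\label{lem:open}
Let $k$ be even, let $T\in M$ be a game tree, and let $G\in M$ be a subset of $T$.
There are a $k$-covering and a set $D$, uniformly definable in $M$ from $T,G,k$, which unravel the set of branches passing through $G$.
\end{lem}
\begin{proof}
Let $E$ consist of the minimal elements among the nonterminal positions of length greater than $k+2$ that extend a member of $G$.
A branch passes through $E$ if and only if it passes through $G$.

Play in $\tilde T$ is as in $T$, with the following changes.
At a position $p$ of length $k$, player I accompanies his move $a$ by a set $X\subseteq E$ in $M$.
If $p\cat a$ is not terminal, II makes a move $b$.
With it she either \emph{accepts}, or \emph{challenges} some $r\in X$ extending $p\cat a\cat b$.
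\begin{itemize}
\item If she accepts, the game stops on reaching any $r\in E$. That position is lost by II if $r\in X$, and by I otherwise.
\item If she challenges $r$, the players must follow $r$, and then continue as in $T$.
\end{itemize}
Terminal positions of $T$ keep their labels.
The map $\pi$ forgets the extra information.
Let $D$ be the set of positions of length $k+2$ in which II has challenged.

It remains to define $\phi$.
Let $\tilde\sigma\in M$ be an $m$-strategy.
The instructions below are to be followed up to length $m$.
Up to length $k$, copy $\tilde\sigma$.

Suppose $\tilde\sigma$ is for I and plays $(a,X)$ at $p$.
Then I plays $a$, imagines that II accepts, and follows $\tilde\sigma$.
If some $r\in E$ is reached, the imagined position is not lost by I, so $r\in X$.
He now imagines instead that II challenged $r$.
The new position over $r$ is in $\tilde\sigma$, because the moves along $r$ are forced.
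He follows $\tilde\sigma$ from there.

Suppose $\tilde\sigma$ is for II, who is to move at $p\cat a$.
Put
\[ X_0=\{r\in E\mid\text{for no $X$ does $\tilde\sigma$ answer $p\cat(a,X)$ by challenging $r$}\}. \]
This set depends only on $\tilde\sigma\res(k+2)$ and belongs to $M$, so $(a,X_0)$ is a legal move.
By the definition of $X_0$, the strategy $\tilde\sigma$ accepts it.
Player II imagines that this move was made, and follows $\tilde\sigma$.
If some $r\in E$ is reached, the imagined position is not lost by II, so $r\notin X_0$.
She now imagines instead that I played the least $X$ against which $\tilde\sigma$ challenges $r$.
Again the new position over $r$ is in $\tilde\sigma$, and she follows $\tilde\sigma$ from there.

In both cases, a terminal position reached in $T$ has the same label as a position of $\tilde\sigma$ over it.
So we have defined an $m$-strategy.
The definition takes place in $M$ and commutes with restriction.
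Along any branch the imagined play is revised at most once, which gives clause 4.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\langle(T_{n+1},\pi_n,\phi_n)\mid n<\omega\rangle\in M$, where the $n$th term is a $(k+2n)$-covering of $T_n$.
Then there are a game tree $T_\infty$ and $(k+2n)$-coverings of each $T_n$ by $T_\infty$ which commute with the given ones.
They are uniformly definable in $M$ from the sequence.
\end{lem}
\begin{proof}
Let $T_\infty$ agree with $T_n$ up to length $k+2n$.
Define the maps to $T_n$, on positions of length $m$ and on $m$-strategies, by composing the given maps from any $T_{n'}$ with $n'\geq n$ and $k+2n'\geq m$.
Clauses 1--3 are immediate.

Let $\sigma_\infty$ be an amenable strategy in $T_\infty$, and let $\sigma_n$ be its image in $T_n$.
Each $\sigma_n$ is amenable and $\sigma_n=\phi_n(\sigma_{n+1})$.
So a branch $x_n$ of $\sigma_n$ lifts successively to branches $x_{n'}$ of $\sigma_{n'}$, for $n'>n$.
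Since $x_{n'+1}$ and $x_{n'}$ agree up to length $k+2n'$, these converge to a branch of $\sigma_\infty$, which projects to $x_n$.
\end{proof}

Let $S\in M$ be a game tree.
\emph{Codes over $S$} are the wellfounded terms generated in $M$ by the four operations below.
Each code $b$ denotes a set $\|b\|\subseteq[S]$ in $V$.
\begin{itemize}
\item The code $0$ denotes $\varnothing$.
\item The code $\neg b$ denotes $[S]\setminus\|b\|$.
\item The code $\bigvee_{n<\omega}b_n$ denotes $\bigcup_n\|b_n\|$.
\item For $l<\omega$, the \emph{gluing} of $\langle b_q\mid q\in S,\ |q|=l\rangle$ denotes $\{y\mid y\in\|b_{y\res l}\|\}$.
\end{itemize}

\begin{thm}\label{thm:unravel}
Let $b$ be a code over $S$, let $T\in M$ be a game tree over $S$, and let $k$ be even.
Then some $k$-covering of $T$ unravels the preimage of $\|b\|$ in $[T]$.
\end{thm}
\begin{proof}
We define the covering and the set $D$ by recursion on $b$, for all $T$ and $k$.
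Each value calls on only a set of earlier values, so the recursion can be carried out in $M$.
That the result is a covering which unravels the preimage is checked by induction on $b$ in $V$.

For $0$ use the identity covering and $D=\varnothing$.
For $\neg b$ use the covering for $b$ and complement $D$.

For $\bigvee_nb_n$, put $T_0=T$.
Let $T_{n+1}$ be the $(k+2n)$-covering of $T_n$ assigned to $b_n$, with set $D_n$.
Form $T_\infty$ by Lemma~\ref{lem:limit}.
Let $G\in M$ be the set of positions of $T_\infty$ that project into some $D_n$.
The preimage of $\|b\|$ in $[T_\infty]$ is the set of branches through $G$.
Apply Lemma~\ref{lem:open} and compose.

For a gluing at level $l$, let $k'$ be the least even number with $k'\geq k,l$.
For $p\in T$ of length $l$, let $T_p$ be the tree of positions comparable with $p$.
Take the $k'$-covering $(\tilde T_p,\pi_p,\phi_p)$ of $T_p$ and the set $D_p$ assigned to $b_q$, where $q$ is the projection of $p$.
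Put $\tilde T=T\res l\cup\bigcup_p\tilde T_p$.
Let $\pi$ and $\phi$ be the identity up to length $l$.
Above $p$, let $\pi$ act as $\pi_p$, and if $p\in\tilde\sigma$, let $\phi(\tilde\sigma)$ follow $\phi_p(\tilde\sigma\cap\tilde T_p)$.
Every branch lies in a single $T_p$, so this is a $k'$-covering.
The preimage of $\|b\|$ is the set of branches through $\bigcup_pD_p$.
Again apply Lemma~\ref{lem:open} and compose.
\end{proof}

\subsection{Multiples of $\omega^2$}

Let $\vec A$, $B$ and $\gamma$ be as in Theorem~\ref{thm:relative}.
Fix $i<\delta$ with $\gamma\leq\omega i$, and put
\[ J_0=[0,\omega i),\qquad J_1=[\omega i,\lambda),\qquad S=(\omega^{<\omega})^{J_0},\qquad M=M_i. \]
All ordinals played in $S$ are below $c_{<i}$, so $S\in M$.
When $B\in\Delta^1_1$ one may take $\gamma=i=0$, and $S$ is just $\omega^{<\omega}$.

The next lemma is the Lusin separation argument, in the nonseparable form due to Hansell \cite{Hansell72} and used in \cite{Martin90}.

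\begin{lem}\label{lem:code}
There is a code $b\in M$ over $S$ with $\|b\|=\{y\in[S]\mid\bar y\in B\}$.
\end{lem}
\begin{proof}
Let $Q=\bigcap_{\beta<\gamma}A_\beta$.
Take computable trees $R_0,R_1$ on $\omega\times\omega$ which project to the complements of $Q\setminus B$ and $Q\cap B$ respectively.
If $y\in[S]$ then $\bar y\in Q$.
So $\bar y$ has a witness in $R_0$ exactly when $\bar y\in B$, and a witness in $R_1$ exactly when $\bar y\notin B$.
Hence the tree of triples $(q,s,t)$ with $q\in S$, $(\bar q,s)\in R_0$ and $(\bar q,t)\in R_1$ is wellfounded.
It belongs to $M$.

By recursion on this tree in $M$, define codes $b(q,s,t)$ for $q\in S$ and $s,t\in\omega^{|q|}$.
If $(\bar q,s)\notin R_0$, take $0$.
If $(\bar q,s)\in R_0$ and $(\bar q,t)\notin R_1$, take $\neg0$.
Otherwise take the gluing at level $|q|+1$ which uses
\[ \bigvee_m\neg\bigvee_n\neg\,b(q',s\cat m,t\cat n) \]
at each immediate successor $q'$ of $q$, and $0$ elsewhere.

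Let $y\in[S]$ extend $q$.
By induction, $y\in\|b(q,s,t)\|$ if $\bar y$ has a witness in $R_0$ extending $s$, and $y\notin\|b(q,s,t)\|$ if $\bar y$ has a witness in $R_1$ extending $t$.
So $b=b(\varnothing,\varnothing,\varnothing)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
By Lemma~\ref{lem:code} and Theorem~\ref{thm:unravel}, there are a $0$-covering $(T,\pi,\phi)\in M_i$ of $S$ and a set $D\in M_i$ such that
\[ \bar z\in B\iff z\res2\in D\qquad\text{for all }z\in[T]. \]
We now have projections
\[ T^{J_1}\longrightarrow T\longrightarrow S\longrightarrow\omega^{<\omega}. \]
The tree $T^{J_1}$ belongs to $\A$.
Each of its levels involves only finitely many blocks.
As $\delta$ is a limit ordinal, each level therefore has cardinality less than $\sup\vec c$ in $\A$.

By Lemma~\ref{lem:clopen}, some player $P$ has an amenable strategy $\sigma_3$ in $T^{J_1}$ whose branches all project into $B$ if $P$ is I, and into the complement of $B$ if $P$ is II.
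Theorem~\ref{thm:integrate} turns $\sigma_3$ into an amenable strategy $\sigma_2$ in $T$.
Then $\sigma_1=\phi(\sigma_2)$ is an amenable strategy in $S$.
A second application of Theorem~\ref{thm:integrate} turns $\sigma_1$ into a strategy $\sigma_0$ in $\omega^{<\omega}$.

We check that $\sigma_0$ wins $G(\vec A,B)$ for $P$.
Let $x\in[\sigma_0]$.
If $x\notin A_\beta$ for some $\beta\in J_0$, the least such $\beta$ belongs to the opponent, and $P$ wins.
Otherwise $x$ lifts to a branch of $\sigma_1$, and hence to a branch of $\sigma_2$.
If now $x\notin A_\beta$ for some $\beta\in J_1$, the least such $\beta$ again belongs to the opponent.
Otherwise $x$ lies in every $A_\beta$ and lifts to a branch of $\sigma_3$, so $P$ wins by the choice of $\sigma_3$.
\end{proof}

\subsection{The Remaining Levels}\label{sub:rest}

The other levels are covered by a theorem of Martin, and of Martin and Harrington when $\lambda=0$.
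Small changes to the arguments above prove it, so we include them.

\begin{thm}[Martin, Harrington]\label{thm:between}
Let $\lambda=\omega\delta$, where $\delta$ is zero or a computable limit ordinal.
Then $\Det((\lambda+1)\hyp\ca)$ implies $\Det((\lambda+\omega n)\hyp\ca)$ for all $n<\omega$.
\end{thm}
\begin{proof}
In the game of Section~\ref{sub:game}, let I play one more relation $u_\lambda$, and omit $d$ if $\delta=0$.
Let $C_\lambda$ be the set of plays in which either II's play is not correct, or $u_\lambda$ is a wellorder not isomorphic to an initial segment of the ordinals of $\N$.
This set is $\ca$, so $G(\vec C,C_\lambda)$ is determined.

Suppose I had a winning strategy.
In the proof of Lemma~\ref{lem:noI}, it would make $u_\lambda$ a wellorder against every play in $W_\lambda$.
These wellorders would have a countable bound, and II would win with an admissible set taller than the bound.
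So II has a winning strategy $\tau$.

Build $\vec c$ and the $U_i$ as in Section~\ref{sub:measures}, but for $i<\delta+\omega$.
Let $\A$ be the least inner model containing $\vec c\res\delta$.
Lemma~\ref{lem:capture} holds for this $\A$ and all $i<\delta+\omega$.
To see this, add to $\vec\gamma$ an admissible ordinal $\gamma_\lambda$ above both the height of $N$ and the stage at which $X$ is constructed, and work in an extension where $\gamma_\lambda$ is countable.
The wellfounded part of $\N$ then contains $\vec c\res\delta$ and has height at least $\gamma_\lambda$, so it contains $X$.
The rest of that proof is unchanged, with $\gamma'_\lambda=\omega^{\rho+1}$.

As in Lemma~\ref{lem:self}, $j_i$ moves at most one term of $\vec c\res\delta$, so the ultrapower of $\A$ by $U_i$ is $\A$.
Parts 1--3 of Theorem~\ref{thm:model} follow as before, with $\delta+\omega$ for $\delta$.
Hence so does Theorem~\ref{thm:integrate}.

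Given a uniformly $\ca$ sequence $\vec A$ of length $\lambda+\omega n$, pad it with copies of $\omega^\omega$ to length $\lambda+\omega^2$, and let $J=[0,\lambda+\omega n)$.
The tree $(\omega^{<\omega})^J$ lies in $\A$, since $\vec c\res(\delta+n)$ does.
Lemma~\ref{lem:clopen} with $D=\varnothing$, followed by Theorem~\ref{thm:integrate}, gives a winning strategy in $G(\vec A,\varnothing)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the forward implication of part 1 needs proof.
For $\alpha=0$ it is Borel determinacy \cite{Martin85}.
For a nonzero multiple of $\omega^2$ it is Theorem~\ref{thm:relative} with $\gamma=0$.
Otherwise $\lambda<\alpha<\lambda+\omega n$ for some $\lambda$ and $n$ as in Theorem~\ref{thm:between}.
That theorem applies, because
\[ (\lambda+1)\hyp\ca\subseteq\alpha\hyp\ca\subseteq\alpha\hyp\ca+\Delta^1_1\subseteq(\lambda+\omega n)\hyp\ca. \]

To relativise to a real $z$, require $z\in\N$ in the definition of a correct play, build $\A$ over $z$ as well, and use $(\tau\oplus z)$-admissible ordinals and models $N$ containing $z$.
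The proofs are otherwise the same.
\end{proof}

\section{Conclusions and Open Questions}

The six determinacy statements of \cite{LeSueur18} are equivalent to one another and to the existence of a clever mouse.
In particular, the hypothesis in either of the first two rows of Le Sueur's theorem already yields the conclusion of the last.
This does not conflict with Friedman's theorem \cite{Friedman71} that Borel determinacy needs transfinitely many power sets.
Those power sets are used, but for a $\Delta^1_1$ final set they all lie in $M_0$, below the first measure.

The assumption $\gamma<\lambda$ in Theorem~\ref{thm:relative} is what places the tree $S$ inside a model of $\ZFC$.
We make no claim about $\gamma=\lambda$, which for $\lambda=\omega^2$ is the setting of \cite{Martin90}.

Two questions are suggested by the proof.
First, the hulls in Section~\ref{sub:measures} use infinitely many power sets in $V$.
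How weak a base theory suffices for the implication from $\Det(\os)$ to $\Det(\os+\Delta^1_1)$?
Second, the result has an analogue for any pointclass $\Lambda\supseteq\ca$ closed under $\Delta^1_1$ substitutions.
For which such $\Lambda$ does $\Det(\Lambda)$ imply the determinacy of all sets $(A\cap B)\cup(\omega^\omega\setminus(A'\cup B))$ with $A,A'\in\Lambda$ and $B\in\Delta^1_1$?

\end{document}
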